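\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb, cite}
\usepackage{hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wick}[1]{{:}#1{:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The S-matrix determines the interaction]{The S-matrix determines the interaction in space-cutoff $P(\ph)_2$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

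\begin{abstract} We prove uniqueness in the inverse scattering problem for the space-cutoff $P(\ph)_2$ quantum field. For interactions of any even degree $n\geq4$ and any strength, with measurable $x$-dependent coefficients, the S-matrix determines the interaction up to a shift of the field. For the Glimm--Jaffe interaction $g(x)\wick{Q(\ph(x))}$ with $Q$ monic, it determines both the cutoff and the polynomial. The only data needed are the amplitudes for fast particles to scatter off the ground state. The proof uses rapidly oscillating coherent states to simulate classical sources, together with an iteration that makes these sources local.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a self-interacting quantum scalar field of mass $m>0$ on the line, with Hamiltonian
\begin{equation}\label{ham}
H=H_0+V-\inf\operatorname{spec}(H_0+V),\qquad V=\int_\R \wick{P(x,\ph(x))}\,dx.
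\end{equation}
Here $H_0=d\Gamma(\omega)$, with $\omega=(m^2-\partial_x^2)^{1/2}$, is the free Hamiltonian on the Fock space $\F$ over $L^2(\R)$, and the colons denote Wick ordering. The mass is given. We ask whether the polynomial $P$ can be identified by scattering experiments.

We work with the following class of interactions.

\begin{definition}[Admissible]\label{D:admissible} A polynomial $P(x,\lambda)=\sum_{j=1}^n p_j(x)\lambda^j$ with real, measurable, compactly supported coefficients is \emph{admissible} if $n\geq4$ is even, the function $g:=p_n$ is bounded, nonnegative, and not almost everywhere zero, and
\[
p_1\in L^2(\R)\qtq{and}|p_j|\lesssim g\quad\text{for }2\leq j<n.
\]
We call $g$ the \emph{cutoff} of $P$.
\end{definition}

The basic example is the model of Glimm and Jaffe \cite{GJ, Simon}, in which $P(x,\lambda)=g(x)Q(\lambda)$. For every admissible $P$, the operator $H$ is self-adjoint and has a unique ground state $\Omega$; see Lemma~\ref{L:H}. We write $\one$ for the Fock vacuum and $\pi$ for the field conjugate to $\ph$.

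Let $\Box_m=\partial_t^2+\omega^2$. By a \emph{wave packet} we mean a real solution of $\Box_mv=0$ whose Cauchy data have Fourier transforms in $C_c^\infty(\R\setminus\{0\})$. To a real function $u(t,x)$ we associate the Cauchy data $\vec u=(u,\partial_tu)$ and the Weyl operators
\[
W(\vec u(t))=e^{i[\ph(\partial_tu(t))-\pi(u(t))]}\qtq{and}W_t(u)=e^{itH}W(\vec u(t))e^{-itH}.
\]
Note that $W_0(u)$ does not depend on $P$. The direct scattering theory goes back to H\o egh-Krohn \cite{HK}.

\begin{theorem}[Wave operators]\label{T:scattering} Let $P$ be admissible. For each wave packet $v$, the strong limits $W^\pm(v)=\lim_{t\to\pm\infty}W_t(v)$ exist and are unitary. There are unique isometries $\M_\pm:\F\to\F$ such that
\[
\M_\pm\one=\Omega\qtq{and}\M_\pm W_0(v)=W^\pm(v)\M_\pm\quad\text{for all wave packets }v.
\]
\end{theorem}

The \emph{S-matrix} is $S_P=\M_+^*\M_-$. It records the amplitudes for particles to scatter off the ground state and leave the interaction region in that state. If $H$ has excited bound states, then $S_P$ is just one block of the full scattering operator studied by Derezi\'nski and G\'erard \cite{DG} and by G\'erard and Panati \cite{GP}.

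Scattering cannot detect a change of variables $\ph\mapsto\ph+h$. We call a real function $h\in H^2_x(\R)$ a \emph{shift} if $\omega^2h$ has compact support, and we set
\begin{equation}\label{shift}
P^h(x,\lambda)=P(x,\lambda+h(x))-P(x,h(x))+\lambda\,(\omega^2h)(x).
\end{equation}
Then $P^h$ is admissible and $(P^{h_1})^{h_2}=P^{h_1+h_2}$. We prove that shifts are the only source of nonuniqueness, even if slow particles can be neither prepared nor observed. For $K\geq0$, let $\F_K\subseteq\F$ be the Fock space over the one-particle states with momenta $|k|>K$.

\begin{theorem}[The S-matrix determines the interaction]\label{T} Let $P$ and $\tilde P$ be admissible, not necessarily of the same degree, and let $K\geq0$. Then
\begin{equation}\label{data}
\langle\Psi_1,S_P\Psi_2\rangle=\langle\Psi_1,S_{\tilde P}\Psi_2\rangle\qtq{for all}\Psi_1,\Psi_2\in\F_K
\end{equation}
holds if and only if $\tilde P=P^h$ for some shift $h$.
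\end{theorem}

For Glimm--Jaffe interactions, and for interactions even in $\ph$, the shift necessarily vanishes; see Theorem~\ref{T:GJ}.

Whether an S-matrix determines the underlying quantum field theory is an old question. Borchers \cite{Borchers} showed that relatively local fields share an S-matrix. Buchholz and Fredenhagen \cite{BF} treated massless particles that do not scatter, and Schroer \cite{Schroer} gave an argument for the uniqueness of the local algebras that takes the crossing property of form factors as a hypothesis. Lechner \cite{Lechner} constructed theories with prescribed factorizing S-matrices. These works concern translation-invariant theories and do not recover a Lagrangian. For $P(\ph)_2$ in infinite volume, the S-matrix is known to be nontrivial, and asymptotic to its perturbation series, at weak coupling \cite{OS, EEF}.

The result closest to ours is due to Sasaki and Suzuki \cite{SS}. They recovered an external potential from the S-matrix of a quantized \emph{linear} Klein--Gordon field by reduction to a one-particle problem solved by Enss and Weder \cite{EW}. More recently, inverse problems have been solved in the one- and two-photon sectors of a model from quantum optics \cite{CLNOSS, LNOS}. For \emph{classical} fields, recovery of a nonlinearity is well developed; see, for example, \cite{MS, CG, KMV, SBS}.

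To our knowledge, Theorem~\ref{T} is the first result that recovers the self-interaction of a non-perturbatively constructed quantum field from its S-matrix. It requires neither weak coupling nor asymptotic completeness. The space cutoff is used throughout, and we make no claim about the S-matrix in infinite volume.

Two difficulties shape the proof. First, there is no small-data regime, since vacuum fluctuations are always present and couple all the coefficients of $P$. Second, in one space dimension a fast particle crosses the whole interaction region, so a high-energy limit sees only integrals over that region.

We probe the field with coherent states $W_0(v)\one$, where $v(t,x)\approx\chi(t-x)F(\nu(t-x))$, the profile $F$ is periodic, and $\nu\to\infty$. Conjugating by the Weyl operator, as in Hepp's work \cite{Hepp}, replaces $P(x,\ph)$ by $P(x,\ph+v)$. In the limit, this is averaged against the distribution of values of $F$. Probes of fixed amplitude and vanishing length scale, which pair a nonlinearity with the distribution of values of a free wave, were used for classical equations by S\'a Barreto and Stefanov \cite{SBS} and by Killip, Murphy, and Visan \cite{KMV}. We choose $F$ so that, apart from a phase, only its moment of order $n-1$ matters. The probe then acts on the quantum field as an external source $g(x)\kappa(t-x)$.

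Such a source can in turn drive a second, much faster wave, whose amplitude grows like $G(x)=\int_{-\infty}^xg$ as it crosses the interaction region. Averaging this wave gives a source with a new dependence on $x$. By iterating, we reach the sources $g(x)w(G(x))\kappa(t-x)$ for all polynomials $w$, and hence all sources supported where $g>0$. The creation of interior sources by nonlinear interaction is an idea of Kurylev, Lassas, and Uhlmann \cite{KLU}, and the iteration resembles the saturation method of control theory \cite{AS}. The response to these sources is obtained only up to a phase. We restore the phase using positivity of the energy and then read off $P$ from the field equation.

Section~\ref{S:prelim} recalls what we need about Wick powers and the Hamiltonian. Section~\ref{S:direct} treats the direct problem, including external sources. In Section~\ref{S:reduction}, we deduce Theorem~\ref{T} from a uniqueness result for interior measurements, Theorem~\ref{T:interior}, whose proof occupies Section~\ref{S:interior}. Section~\ref{S:special} treats the Glimm--Jaffe and even interactions and shows that the particle number is never conserved.

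\section{Preliminaries}\label{S:prelim}

The notation $A\lesssim B$ stands for $A\leq CB$, where $C$ may depend on $m$, on the interactions, and on other quantities held fixed in the argument at hand. We set $\langle t\rangle=(1+t^2)^{1/2}$ and denote Sobolev spaces by $H^s_x$. Inner products are antilinear in the first entry, and $\|\cdot\|$ is the norm of $\F$. Test functions for fields are real. Objects associated with $\tilde P$ carry a tilde. We fix $R$ so that the coefficients of the interactions under discussion vanish outside $[-R,R]$.

We identify $\F$ with $L^2(\mu)$, where $\mu$ is the Gaussian measure with covariance $(2\omega)^{-1}$; see \cite{Simon} for this and the other standard facts below. Then $\one$ is the constant function, and $\ph(f)$ is a random variable with $\|\ph(f)\|^2=\frac12\|\omega^{-1/2}f\|_{L^2}^2$. The covariance kernel $C(x-y)$ is positive, continuous off the diagonal, and exponentially decaying, and $C(x)\lesssim\log(2+|x|^{-1})$.

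Let $\delta_{x,\eps}$ be the uniform probability density on $(x-\eps,x+\eps)$. For $f\in L^2$ and $j\geq1$, the Wick power $\wick{\ph^j}(f)$ is the limit in $\F$ of $\int f(x)\wick{\ph(\delta_{x,\eps})^j}\,dx$ as $\eps\to0$. We put $\wick{\ph^0}(f)=\int f$. Wick powers of different orders are orthogonal, and
\begin{equation}\label{wick-norm}
\|\wick{\ph^j}(f)\|^2=j!\iint f(x)C(x-y)^jf(y)\,dx\,dy.
\end{equation}
For a bounded measurable set $\Sigma\subset\R$, let $\mathfrak S_\Sigma$ be the $\sigma$-algebra generated by the $\mu$-null sets and the variables $\ph(f)$ with $f\in L^2(\Sigma)$.

\begin{lemma}[Wick powers]\label{L:wick} Let $j\geq1$.
\begin{itemize}
\item[(i)] The map $f\mapsto\wick{\ph^j}(f)$ is bounded and injective from $L^2(\R)$ to $\F$. Its restriction to $L^2([-R,R])$ is compact.
\item[(ii)] If $f$ is bounded and vanishes outside $\Sigma$, then $\wick{\ph^j}(f)$ is $\mathfrak S_\Sigma$-measurable.
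\end{itemize}
\end{lemma}

\begin{proof} The function $C^j$ belongs to $L^1\cap L^2$. Its Fourier transform is a multiple of a convolution power of $(m^2+k^2)^{-1/2}$ and so is strictly positive. Thus (i) follows from \eqref{wick-norm}.

For (ii), we replace $\delta_{x,\eps}$ by $1_\Sigma\delta_{x,\eps}$ in the definition. The new approximants are $\mathfrak S_\Sigma$-measurable. Their squared distance from the old ones is
\[
j!\iint f(x)f(y)\bigl[c_0^j-2c_1^j+c_2^j\bigr]\,dx\,dy,
\]
where $c_i=c_i(x,y,\eps)$ is $\langle\delta_{x,\eps},C*\delta_{y,\eps}\rangle$ with $i$ of the two densities multiplied by $1_\Sigma$. We have $0\leq c_i\lesssim\log(2+|x-y|^{-1})$ uniformly in $\eps$, and $c_i\to C(x-y)$ when $x\neq y$ are density points of $\Sigma$. By dominated convergence, the distance tends to zero.
\end{proof}

For admissible $P$, both $V$ and $e^{-V}$ belong to $L^q(\mu)$ for all $q<\infty$. This is Nelson's estimate; see the proof of \cite[Theorem~3.1]{GP} for variable coefficients, and note that the term $\ph(p_1)$ is Gaussian. The theory of hypercontractive semigroups \cite{SHK, Gross}, \cite[Chapter~V]{Simon} then gives the following.

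\begin{lemma}[The Hamiltonian]\label{L:H} If $P$ is admissible, then $H_0+V$ is essentially self-adjoint and bounded below on $D(H_0)\cap D(V)$. The kernel of $H\geq0$ is spanned by a unit vector $\Omega$ that is positive $\mu$-almost everywhere. For some $T>0$, the operator $e^{-TH}$ is bounded from $L^2(\mu)$ to $L^4(\mu)$.
\end{lemma}

Let $\Pi_\Lambda=1_{[0,\Lambda]}(H)$ and $\D=\bigcup_\Lambda\Pi_\Lambda\F$. By Lemma~\ref{L:H}, $\Pi_\Lambda$ is bounded from $L^2(\mu)$ to $L^4(\mu)$. These two norms are equivalent on polynomials $Y$ of degree at most $n$ in the field, and so
\begin{equation}\label{low-energy}
\|Y\Pi_\Lambda\Psi\|\leq C_\Lambda\|Y\|\,\|\Psi\|\quad\text{for all such }Y.
\end{equation}
In particular, $\D\subset D(V)$. Testing against finite-particle vectors in $D(H_0)$, which lie in $D(V)$ and form a core for $H_0$, we also get $\D\subset D(H_0)$.

For real $z=(z_0,z_1)\in\mathcal X:=H^{1/2}_x\times H^{-1/2}_x$, we write
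\[
A(z)=\ph(z_1)-\pi(z_0)\qtq{and}W(z)=e^{iA(z)}.
\]
Lemma~\ref{L:H} applied to $2P$ shows that $H_0\lesssim H+1$ as forms. Writing $\Q=D(H^{1/2})$ with its graph norm, we obtain
\begin{equation}\label{field-bound}
\|A(z)\Psi\|\lesssim\|z\|_{\mathcal X}\|\Psi\|_\Q.
\end{equation}
Our convention is $[\ph(f_1),\pi(f_2)]=i\int f_1f_2$. Thus $Y\mapsto W(z)^*YW(z)$ sends $(\ph,\pi)$ to $(\ph+z_0,\pi+z_1)$, and
\begin{equation}\label{weyl}
W(z)W(z')=e^{-i\Im\langle A(z)\one,A(z')\one\rangle}W(z+z'),\qquad\langle\one,W(z)\one\rangle=e^{-\frac12\|A(z)\one\|^2}.
\end{equation}

Finally, let $z\in H^2_x\times H^2_x$. Then $W(z)$ preserves $D(H_0)$, and
\begin{equation}\label{conjugate}
\begin{aligned}
W(z)^*H_0W(z)&=H_0+\ph(\omega^2z_0)+\pi(z_1)+\tfrac12\int(z_0\,\omega^2z_0+z_1^2)\,dx,\\
W(z)^*VW(z)&=V+\N(z_0)+\int P(x,z_0)\,dx,
\end{aligned}
\end{equation}
where, by the binomial formula for Wick powers,
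\begin{equation}\label{def:N}
\N(f)=\sum_{1\leq j<i\leq n}\tbinom ij\,\wick{\ph^j}(p_if^{i-j}).
\end{equation}
By \eqref{low-energy}, it follows that $W(z)\D\subset D(H_0)\cap D(V)\subset D(H)$. We denote the part of $\N(f)+\int P(x,f)\,dx$ that is linear in $f$ by
\[
V'(f)=\sum_{j=1}^nj\,\wick{\ph^{j-1}}(p_jf).
\]

\section{Scattering and external sources}\label{S:direct}

In this section $P$ is a fixed admissible interaction. We include a proof of Theorem~\ref{T:scattering}, since the identity behind it will be used repeatedly.

\begin{lemma}\label{L:derivative} Let $u\in C^2(\R;H^2_x)$ be real and let $\Phi\in\D$. Then
\begin{equation}\label{derivative}
\partial_tW_t(u)\Phi=iW_t(u)\,e^{itH}\bigl[\N(u(t))+\ph(\Box_mu(t))+c_u(t)\bigr]e^{-itH}\Phi,
\end{equation}
where $c_u=\int[P(x,u)+\frac12u\,\Box_mu]\,dx$.
\end{lemma}

\begin{proof} By \eqref{field-bound} and \eqref{weyl}, on $\Q$ we have
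\[
\partial_tW(\vec u)=iW(\vec u)\Bigl[\ph(u_{tt})-\pi(u_t)+\tfrac12\int(uu_{tt}-u_t^2)\,dx\Bigr].
\]
The vector $Y(t)=W(\vec u(t))e^{-itH}\Phi$ is therefore differentiable. It also lies in $D(H)$, so $e^{itH}Y$ has derivative $e^{itH}(iHY+Y')$. Computing $HY$ by \eqref{conjugate} gives \eqref{derivative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:scattering}] By nonstationary phase, a wave packet obeys $|v(t,x)|\lesssim\langle t\rangle^{-2}$ for $|x|\leq R$. By \eqref{low-energy} and Lemma~\ref{L:wick}, the right-hand side of \eqref{derivative} is then integrable in time. Thus $W^\pm(v)$ exists, and it is unitary with inverse $W^\pm(-v)$.

As $A(\vec v(t))\one=e^{-itH_0}A(\vec v(0))\one$, the operators $W^\pm(v)$ obey the same Weyl relations as the operators $W_0(v)$. Moreover, $A(\vec v(t))\one$ has constant norm and tends weakly to zero as $t\to\pm\infty$. Computing matrix elements between vectors $W(z)\one$ by \eqref{weyl}, we find that $W(\vec v(t))$ converges weakly to the scalar $\langle\one,W_0(v)\one\rangle$. Hence $\langle\Omega,W^\pm(v)\Omega\rangle=\langle\one,W_0(v)\one\rangle$, and the map $W_0(v)\one\mapsto W^\pm(v)\Omega$ preserves inner products. The vectors $W_0(v)\one$ span a dense subspace, so this map extends uniquely to the required isometry.
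\end{proof}

\begin{lemma}[Field equation]\label{L:field} For $f\in C_c^\infty(\R)$, we have $\ph(f)\Omega\in D(H^2)$ and
\[
H^2\ph(f)\Omega=[\ph(\omega^2f)+V'(f)]\Omega.
\]
\end{lemma}

\begin{proof} We take $\Phi=\Omega$ and $u=\sigma\alpha(t)f(x)$ in \eqref{derivative}, with $\alpha\in C_c^\infty(\R)$, and integrate over $t\in\R$. The left-hand side gives zero. Dividing by $\sigma$ and sending $\sigma\to0$ yields
\[
H^2\int\alpha(t)e^{itH}\ph(f)\Omega\,dt=\int\alpha(t)e^{itH}[\ph(\omega^2f)+V'(f)]\Omega\,dt.
\]
Now let $\alpha$ run through an approximate identity and use that $H^2$ is closed.
\end{proof}

We call $P$ \emph{centered} if $\langle\Omega,\ph(f)\Omega\rangle=0$ for all $f$.

\begin{lemma}[Shifts]\label{L:shift} We have $S_{P^h}=S_P$ for every shift $h$. There is a shift $h$ for which $P^h$ is centered.
\end{lemma}

\begin{proof} Let $T=W((h,0))$. By \eqref{conjugate}, the Hamiltonian of $P^h$ is $T^*HT$, with ground state $T^*\Omega$. By \eqref{weyl}, $T$ and $W(\vec v(t))$ commute up to a phase that tends to $1$ as $t\to\pm\infty$. The wave operators of $P^h$ are therefore $T^*\M_\pm$, which proves the first claim.

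Now define $h$ by $\int hf=\langle\Omega,\ph(f)\Omega\rangle$. Lemma~\ref{L:field} gives $\int h\,\omega^2f=-\langle\Omega,V'(f)\Omega\rangle$, and this is bounded by a multiple of $\|f\|_{L^2([-R,R])}$. Thus $h$ is a shift. The field has mean zero in the state $T^*\Omega$.
\end{proof}

A \emph{source} is a real function $J\in L^1_tL^2_x(\R\times\R)$. We describe the evolution generated by $H+\ph(J(t))$ in the interaction picture, where the generator is
\[
B_J(t)=e^{itH}\ph(J(t))e^{-itH}.
\]

\begin{lemma}[External sources]\label{L:source} For each source $J$ there is a strongly continuous unitary propagator $U_J(t,s)$, $-\infty\leq s,t\leq\infty$, with the following properties.
\begin{itemize}
\item[(i)] For $\Psi\in\Q$, the function $\Psi(t)=U_J(t,s)\Psi$ is the unique solution of
\[
\Psi(t)=\Psi-i\int_s^tB_J(r)\Psi(r)\,dr
\]
that is bounded in $\Q$. It obeys $\|H^{1/2}\Psi(t)\|\leq\|H^{1/2}\Psi\|+\|J\|_{L^1_tL^2_x}\|\Psi\|$.
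\item[(ii)] If $\Xi:[s,t]\to\F$ is absolutely continuous with values in $\Q$, then
\[
\|\Xi(t)-U_J(t,s)\Xi(s)\|\leq\int_s^t\|i\Xi'(r)-B_J(r)\Xi(r)\|\,dr.
\]
\item[(iii)] The operator $U_J:=U_J(\infty,-\infty)$ is strongly continuous in $J\in L^1_tL^2_x$.
\end{itemize}
\end{lemma}

\begin{proof} Let $\Phi\in\D$ and $f\in H^2_x$. By \eqref{conjugate},
\[
He^{i\sigma\ph(f)}\Phi=e^{i\sigma\ph(f)}\bigl[H+\sigma\pi(f)+\tfrac12\sigma^2\|f\|_{L^2}^2\bigr]\Phi\qtq{for all}\sigma\in\R.
\]
Pairing with $\Phi$ and differentiating at $\sigma=0$ gives $2\Im\langle H\Phi,\ph(f)\Phi\rangle=-\langle\Phi,\pi(f)\Phi\rangle$. Pairing instead with $e^{i\sigma\ph(f)}\Phi$ gives a nonnegative quadratic polynomial in $\sigma$. Its discriminant is nonpositive, and so
\begin{equation}\label{pi-bound}
|\Im\langle H\Phi,\ph(f)\Phi\rangle|\leq\|f\|_{L^2}\|\Phi\|\,\|H^{1/2}\Phi\|.
\end{equation}
This extends to all $f\in L^2$ by \eqref{field-bound}.

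The equation $i\Psi_\Lambda'=\Pi_\Lambda B_J\Pi_\Lambda\Psi_\Lambda$ with $\Psi_\Lambda(s)=\Pi_\Lambda\Psi$ has a bounded self-adjoint generator whose norm is integrable in time. Its solution has constant norm and, by \eqref{pi-bound}, obeys the bound in (i). By \eqref{field-bound}, $\|\Psi_\Lambda'(t)\|\lesssim\|J(t)\|_{L^2}$ uniformly in $\Lambda$. Along a sequence $\Lambda\to\infty$, the vectors $\Psi_\Lambda(t)$ therefore converge weakly in $\Q$ for every $t$. The limit is a solution as in (i).

Since $B_J(t)$ is symmetric on $\Q$, the inner product of two such solutions is constant. This gives uniqueness and unitarity. Likewise, $|\partial_r\langle\Psi(r),\Xi(r)\rangle|\leq\|\Psi\|\,\|i\Xi'-B_J\Xi\|$ for every solution $\Psi(r)$, which gives (ii). Part (iii) follows from (i), (ii), and \eqref{field-bound} by taking $\Xi$ to be the solution for a nearby source.
\end{proof}

\section{Reduction to an interior problem}\label{S:reduction}

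Our goal in this section is Proposition~\ref{P:reduction}, which says that \eqref{data} determines the cutoff, as well as the probability that the ground state survives any source placed where $g>0$. We begin with the classical waves that serve as probes.

An \emph{envelope} is a real function $\chi$ with $\hat\chi\in C_c^\infty(\R)$. A \emph{profile} is a real $2\pi$-periodic trigonometric polynomial $F$ of mean zero. We write $[F^j]$ for the mean of $F^j$. Given $\chi$, $F$, and a large $\nu>0$, we define
\begin{equation}\label{probe}
\begin{aligned}
f_\nu(t)&=\chi(t)F(\nu t)=\int\hat f_\nu(E)e^{-iEt}\,dE,\\
v_\nu(t,x)&=\int\hat f_\nu(E)e^{ikx-iEt}\,dE,\qquad k=k(E)=\sgn(E)\sqrt{E^2-m^2}.
\end{aligned}
\end{equation}
The function $\hat f_\nu$ is supported in a union $\mathcal I_\nu$ of intervals of fixed length centered at the points $l\nu$ with $0<|l|\leq\deg F$. For large $\nu$, therefore, $v_\nu$ is a wave packet whose momenta all satisfy $|k|>K$.

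\begin{lemma}\label{L:profile} For each integer $d\geq3$ there are profiles $F_M$ such that $[F_M^d]=1$ and $[F_M^j]\to0$ as $M\to\infty$ for $1\leq j<d$.
\end{lemma}

\begin{proof} Let $D_M(y)=\sum_{0<|l|\leq M}e^{-ily}$. Then $[D_M^j]$ counts the solutions of $l_1+\dots+l_j=0$ with $0<|l_i|\leq M$. Thus $[D_M^j]\leq(2M)^{j-1}$. Choosing $l_1,\dots,l_{d-1}$ in $[1,M/d]$ shows that $[D_M^d]\geq\lfloor M/d\rfloor^{d-1}$. For $M\geq d$, the profile $F_M=[D_M^d]^{-1/d}D_M$ therefore obeys $0\leq[F_M^j]\lesssim M^{j/d-1}$.
\end{proof}

The next lemma says that the source $-2a'(x)f_\nu'(t-x)$ modulates the amplitude of $v_\nu$ by the factor $a(x)$. Since $a'$ will be merely bounded, there is a reflected wave, which we can make small only along a sequence of frequencies.

\begin{lemma}\label{L:wave} Fix an envelope $\chi$, a profile $F$, and a real Lipschitz function $a$ that equals a constant $a_\pm$ for $\pm x\geq R$. For all large $\nu$ there is a real $u_\nu\in C^2(\R;H^2_x)$, equal to $v_\nu$ if $a\equiv1$, with the following properties.
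\begin{itemize}
\item[(i)] $\vec u_\nu(t)-a_\pm\vec v_\nu(t)\to0$ in $H^1_x\times L^2_x$ as $t\to\pm\infty$.
\item[(ii)] $\langle t\rangle^2|u_\nu(t,x)-a(x)f_\nu(t-x)|\to0$ as $\nu\to\infty$, uniformly for $t\in\R$ and $|x|\leq R$.
\item[(iii)] There is an integrable function $q\geq0$ such that, as $\nu\to\infty$,
\[
\|\Box_mu_\nu-2a'(x)f_\nu'(t-x)\|_{L^1_tH^{-1/2}_x}\leq o(1)+\sqrt{\nu q(\nu)}.
\]
\end{itemize}
\end{lemma}

\begin{proof} Choose a real smooth function $\eta$ that equals $1$ on $[-R-1,\infty)$ and vanishes on $(-\infty,-R-2]$. We define
\[
r(k,x)=\int_x^\infty a'(y)e^{2iky}\,dy,\qquad\psi_k(x)=a(x)e^{ikx}+\eta(x)r(k,x)e^{-ikx},
\]
and $b(k)=r(k,-R)$. Where $\eta=1$, we have $\psi_k'=ik(ae^{ikx}-re^{-ikx})$. For $x\leq-R$, we have $r(k,x)=b(k)$. Hence $\psi_k$ is locally in $H^2_x$ and
\begin{equation}\label{ode}
-\psi_k''-k^2\psi_k=-2ika'e^{ikx}+b(k)(2ik\eta'-\eta'')e^{-ikx}.
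\end{equation}
We set
\[
u_\nu(t,x)=\int\hat f_\nu(E)\psi_{k(E)}(x)e^{-iEt}\,dE.
\]
This is real because $\psi_{-k}=\overline{\psi_k}$. It equals $a_\pm v_\nu$ for $\pm x\geq R+2$, and so belongs to $C^2(\R;H^2_x)$.

The derivatives of $\hat f_\nu$ are bounded uniformly in $\nu$. For a smooth function $\sigma(E)$ with values in a Banach space $Z$, two integrations by parts give
\begin{equation}\label{ibp}
\biggl\|\int\hat f_\nu(E)\sigma(E)e^{-iEt}\,dE\biggr\|_Z\lesssim\langle t\rangle^{-2}\sum_{j=0}^2\int_{\mathcal I_\nu}\|\partial_E^j\sigma\|_Z\,dE.
\end{equation}
Taking $Z=H^1_x$, we see that $u_\nu-av_\nu$ and its time derivative tend to zero in $H^1_x$ as $|t|\to\infty$. Since $k'(E)\geq1$, nonstationary phase shows that $v_\nu$ and its derivatives are $O((|t|+|x|)^{-2})$ on $\{\pm x\leq R\}$ as $t\to\pm\infty$. This set contains the support of $a-a_\pm$, and (i) follows.

As $|E|\to\infty$, we have $k(E)=E-\frac{m^2}{2E}+O(|E|^{-3})$, and this expansion may be differentiated. By the Riemann--Lebesgue lemma, each $\partial_k^jr(k,x)$ tends to zero uniformly in $x$. Thus $\sigma=\psi_k-ae^{iEx}$ and its first two $E$-derivatives tend to zero in $L^\infty([-R,R])$. Now \eqref{ibp} gives (ii).

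By \eqref{ode}, the function in (iii) is the integral in \eqref{ibp} with $\sigma=\sigma_1+\sigma_2$, where
\[
\sigma_1=-2ia'e^{iEx}\bigl(ke^{i(k-E)x}-E\bigr)\qtq{and}\sigma_2=b(k)(2ik\eta'-\eta'')e^{-ikx}.
\]
Uniformly on $[-R,R]$, the factor $ke^{i(k-E)x}-E$ tends to $-\frac i2m^2x$, and its first two $E$-derivatives tend to zero. Also, $fe^{iEx}\to0$ in $H^{-1/2}_x$ for each fixed $f\in L^2$. The contribution of $\sigma_1$ is therefore $o(1)$.

By Plancherel, $b_*=|b|+|b'|+|b''|$ belongs to $L^2(\R)$. Since $\eta'\in C_c^\infty$, we have $\|\partial_E^j\sigma_2\|_{H^{-1/2}_x}\lesssim|k|^{1/2}b_*(k)$ for $j\leq2$. By Cauchy--Schwarz, the contribution of $\sigma_2$ is at most $\sqrt{\nu q(\nu)}$, where $q(\nu)$ is a constant multiple of $\int_{\mathcal I_\nu}b_*(k(E))^2\,dE$. This is integrable over large $\nu$ by Fubini.
\end{proof}

We now average. By Lemma~\ref{L:wave}(ii), $|u_\nu|\lesssim\langle t\rangle^{-2}$ on $[-R,R]$, uniformly in $\nu$. Moreover, for each $t$ and each $j\geq1$,
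\[
u_\nu(t)^j\rightharpoonup[F^j]\,\bigl(a\chi(t-\cdot)\bigr)^j\quad\text{weakly in }L^2([-R,R]).
\]
The compactness in Lemma~\ref{L:wick}(i) turns this into norm convergence of the terms of \eqref{def:N}. By dominated convergence, as $\nu\to\infty$,
\begin{equation}\label{average}
\N(u_\nu(t))\to\sum_{1\leq j<i\leq n}\tbinom ij[F^{i-j}]\,\wick{\ph^j}\Bigl(p_i\bigl(a\chi(t-\cdot)\bigr)^{i-j}\Bigr)\qtq{in}L^1_t(\R;\F).
\end{equation}
The first application identifies the degree of $P$ and the integral of its cutoff.

\begin{proposition}\label{P:born} Let $P$ be admissible, let $d\geq n$, and put $p_d=0$ if $d>n$. Suppose the profiles $F_M$ satisfy $[F_M^d]\to\gamma$ and $[F_M^j]\to0$ for $1\leq j<d$. If $v_{M,\nu}$ is given by \eqref{probe} with $F=F_M$ and a fixed envelope $\chi$, then
\[
\lim_{M\to\infty}\limsup_{\nu\to\infty}\Bigl|\bigl\langle W_0(v_{M,\nu})\one,S_PW_0(v_{M,\nu})\one\bigr\rangle-\exp\Bigl(-i\gamma\int p_d\int\chi^d\Bigr)\Bigr|=0.
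\]
Consequently, \eqref{data} implies that $n=\tilde n$ and $\int g=\int\tilde g$.
\end{proposition}

\begin{proof} Write $v=v_{M,\nu}$. The matrix element equals $\langle W^+(v)\Omega,W^-(v)\Omega\rangle$. Removing the scalar $c_v$ from \eqref{derivative} by an integrating factor and using \eqref{low-energy}, we get
\[
\Bigl\|\exp\Bigl(-i\iint P(x,v)\,dx\,dt\Bigr)W^+(v)\Omega-W^-(v)\Omega\Bigr\|\lesssim\int\|\N(v(t))\|\,dt.
\]
By \eqref{average}, the limit of the right-hand side as $\nu\to\infty$ is $O(\sum_{1\leq j<n}|[F_M^j]|)$, uniformly in $M$. The double integral converges to $\sum_j[F_M^j]\int p_j\int\chi^j$. This proves the first claim.

Under \eqref{data}, we apply it to $P$ and $\tilde P$ with $d=\max(n,\tilde n)$ and the profiles of Lemma~\ref{L:profile}. Multiplying $\chi$ by arbitrary constants, we obtain $\int p_d=\int\tilde p_d$. One of these numbers is positive, so both are.
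\end{proof}

The next lemma allows us to exchange a classical wave for a source.

\begin{lemma}\label{L:exchange} Let $J$, $I$, and $J_M$ be sources, and let $v_M^\pm$ be wave packets. Let $u_M\in C^2(\R;H^2_x)$ be real, with $\vec u_M(t)-\vec v_M^{\,\pm}(t)\to0$ in $\mathcal X$ as $t\to\pm\infty$. Suppose that
\[
Y_M(t):=\N(u_M(t))+\ph\bigl(\Box_mu_M(t)+J_M(t)-I(t)\bigr)
\]
tends to zero in $L^1_t(\R;\F)$ as $M\to\infty$. Then there are $\theta_M\in\R$ such that
\[
e^{i\theta_M}W^+(v_M^+)^*\,U_{J+J_M}\,W^-(v_M^-)\to U_{J+I}\quad\text{strongly.}
\]
\end{lemma}

\begin{proof} Fix a unit vector $\Psi\in\Q$ and put $\Psi(t)=U_{J+I}(t,-\infty)\Psi$. The truncation $\Phi(t)=\Pi_\Lambda\Psi(t)$ nearly solves the same equation. Indeed,
\[
\delta_\Lambda:=\int\|i\Phi'-B_{J+I}\Phi\|\,dt=\int\|[\Pi_\Lambda,B_{J+I}(t)]\Psi(t)\|\,dt\to0\qtq{as}\Lambda\to\infty
\]
by \eqref{field-bound}, Lemma~\ref{L:source}(i), and dominated convergence.

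Let $\vartheta$ be a primitive of $c_{u_M}+\int(J+J_M)u_M\,dx$ and set $\Xi(t)=e^{-i\vartheta(t)}W_t(u_M)\Phi(t)$. This is locally absolutely continuous with values in $D(H)$. Conjugation by $W(\vec u_M)$ shifts $\ph$ by $u_M$, so Lemma~\ref{L:derivative} gives
\[
i\Xi'-B_{J+J_M}\Xi=e^{-i\vartheta}W_t(u_M)\bigl[i\Phi'-B_{J+I}\Phi-e^{itH}Y_Me^{-itH}\Phi\bigr].
\]
By Lemma~\ref{L:source}(ii) and \eqref{low-energy}, for all $s<t$,
\begin{equation}\label{compare}
\|\Xi(t)-U_{J+J_M}(t,s)\Xi(s)\|\leq\delta_\Lambda+C_\Lambda\|Y_M\|_{L^1_t\F}.
\end{equation}

By \eqref{field-bound} and \eqref{weyl}, $W_t(u_M)\to W^\pm(v_M^\pm)$ strongly as $t\to\pm\infty$. We send $t\to\infty$ and $s\to-\infty$ along sequences on which $e^{-i\vartheta}$ converges. These do not depend on $\Psi$ or $\Lambda$. For a suitable $\theta_M$, \eqref{compare} becomes
\[
\bigl\|\Pi_\Lambda U_{J+I}\Psi-e^{i\theta_M}W^+(v_M^+)^*U_{J+J_M}W^-(v_M^-)\Pi_\Lambda\Psi\bigr\|\leq\delta_\Lambda+C_\Lambda\|Y_M\|_{L^1_t\F}.
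\]
Letting $M\to\infty$ and then $\Lambda\to\infty$ proves convergence on $\Q$. This suffices, as the operators in question are unitary.
\end{proof}

For the next two propositions we assume \eqref{data}. By Proposition~\ref{P:born}, $P$ and $\tilde P$ have the same degree $n$, and the functions
\[
G(x)=\int_{-\infty}^xg\qtq{and}\tilde G(x)=\int_{-\infty}^x\tilde g
\]
have the same range $[0,L]$. Let $\Gamma_K$ be the orthogonal projection onto $\F_K$, and put
\[
S(J)=\Gamma_K\M_+^*U_J\M_-\Gamma_K.
\]
For two sources, we write $J\sim\tilde J$ if $S(J)=e^{i\theta}\tilde S(\tilde J)$ for some $\theta\in\R$. Then \eqref{data} gives $0\sim0$. By Lemma~\ref{L:source}(iii) and compactness of the circle, the relation is preserved under limits in $L^1_tL^2_x$. To a function $\zeta$ on $\R\times[0,L]$ we associate
\[
J[\zeta](t,x)=g(x)\zeta(t-x,G(x))\qtq{and}\tilde J[\zeta](t,x)=\tilde g(x)\zeta(t-x,\tilde G(x)).
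\]

\begin{proposition}\label{P:saturate} If \eqref{data} holds, then $J[\zeta]\sim\tilde J[\zeta]$ for every real, compactly supported $\zeta\in L^2(\R\times[0,L])$.
\end{proposition}

\begin{proof} Let $\mathcal K$ be the Banach algebra of real continuous functions $\kappa$ with $\kappa(t)=o(t^{-2})$ at infinity, normed by $\sup\langle t\rangle^2|\kappa(t)|$. We call a real $w\in C([0,L])$ \emph{accessible} if
\begin{equation}\label{accessible}
J\sim\tilde J\quad\Longrightarrow\quad J+J[\kappa\otimes w]\sim\tilde J+\tilde J[\kappa\otimes w]
\end{equation}
for all sources $J,\tilde J$ and all $\kappa\in\mathcal K$. Since $\|J[\kappa\otimes w]\|_{L^1_tL^2_x}\lesssim\|\kappa\|_{\mathcal K}\|w\|_{L^\infty}$, the accessible functions form a closed linear subspace. The main step is the following claim:
\begin{equation}\label{claim}
\text{if $w$ is a polynomial and $w'$ is accessible, then $w^{n-1}$ is accessible.}
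\end{equation}

To prove it, we fix $J\sim\tilde J$ and an envelope $\chi$, and take the profiles $F_M$ of Lemma~\ref{L:profile} with $d=n-1$. For each $M$, we apply Lemma~\ref{L:wave} with $F=F_M$, first to $a=w\circ G$ and then to $\tilde a=w\circ\tilde G$. The resulting waves $u_\nu$ and $\tilde u_\nu$ have the same incoming packet $w(0)v_\nu$ and the same outgoing packet $w(L)v_\nu$. We set
\begin{align*}
J_\nu&=J[-2f_\nu'\otimes w']=-2a'(x)f_\nu'(t-x),\\
I&=J[n\chi^{n-1}\otimes w^{n-1}]=ng(x)\bigl(a(x)\chi(t-x)\bigr)^{n-1},
\end{align*}
and define $\tilde J_\nu,\tilde I$ in the same way. The term $(i,j)=(n,1)$ in \eqref{average} is exactly $\ph(I(t))$, and so
\[
\limsup_{\nu\to\infty}\|\N(u_\nu)-\ph(I)\|_{L^1_t\F}\lesssim\sum_{j=1}^{n-2}|[F_M^j]|,
\]
uniformly in $M$. The same holds with tildes. Since $q+\tilde q$ is integrable, there is a sequence $\nu\to\infty$ along which $\nu(q+\tilde q)(\nu)\to0$. By Lemma~\ref{L:wave}(iii), both $\ph(\Box_mu_\nu+J_\nu)$ and $\ph(\Box_m\tilde u_\nu+\tilde J_\nu)$ tend to zero in $L^1_t\F$ along this sequence.

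We may therefore choose $\nu=\nu(M)$ so that Lemma~\ref{L:exchange} applies to both theories and the momenta of $v_\nu$ satisfy $|k|>K$. The operators $W_0(cv_\nu)$, $c\in\R$, then commute with $\Gamma_K$. By Theorem~\ref{T:scattering} and Lemma~\ref{L:exchange}, as $M\to\infty$,
\begin{align*}
e^{i\theta_M}W_0(w(L)v_\nu)^*\,S(J+J_\nu)\,W_0(w(0)v_\nu)&\to S(J+I),\\
e^{i\tilde\theta_M}W_0(w(L)v_\nu)^*\,\tilde S(\tilde J+\tilde J_\nu)\,W_0(w(0)v_\nu)&\to\tilde S(\tilde J+\tilde I)
\end{align*}
strongly. The left-hand sides agree up to a phase because $w'$ is accessible. Hence $J+I\sim\tilde J+\tilde I$.

This proves \eqref{accessible} for $w^{n-1}$ when $\kappa=n\chi^{n-1}$. Such $\kappa$ are dense in $\mathcal K$. Indeed, as $n-1$ is odd, every real function in $C_c(\R)$ has the form $n\chi_0^{n-1}$ with $\chi_0\in C_c(\R)$, and envelopes are dense in $\mathcal K$. The claim \eqref{claim} follows.

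Taking $w=1$ in \eqref{claim} shows that constants are accessible. Suppose that all polynomials of degree less than $d$ are accessible, where $d\geq1$. By \eqref{claim}, $(1+\eps s^d)^{n-1}$ is accessible for every $\eps\in\R$. Differentiating at $\eps=0$, we see that $s^d$ is accessible. By induction and the Weierstrass theorem, every real continuous function is accessible.

Starting from $0\sim0$, we obtain $J[\zeta]\sim\tilde J[\zeta]$ for all finite sums $\zeta=\sum\kappa_i\otimes w_i$. The map $G$ pushes $g\,dx$ forward to Lebesgue measure on $[0,L]$. Hence $\|J[\zeta]\|_{L^1_tL^2_x}\lesssim\|\zeta\|_{L^2}$ for $\zeta$ supported in a fixed compact set, and likewise for $\tilde J[\zeta]$. The proposition follows by density.
\end{proof}

So far the two theories have been compared in different coordinates, $G$ and $\tilde G$. We now send waves in the opposite direction to show that these coordinates agree.

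\begin{proposition}\label{P:reduction} If \eqref{data} holds, then $g=\tilde g$ almost everywhere. Moreover, with $\Sigma=\{g>0\}$,
\begin{equation}\label{persistence}
|\langle\Omega,U_J\Omega\rangle|=|\langle\tilde\Omega,\tilde U_J\tilde\Omega\rangle|\qtq{for all sources}J\in L^1_t(\R;L^2(\Sigma)).
\end{equation}
\end{proposition}

\begin{proof} Let $\zeta\in L^2([0,1]\times[0,L])$ be real, and write $J=J[\zeta]$ and $\tilde J=\tilde J[\zeta]$. Let $v$ be a wave packet with momenta in $\{|k|>K\}$. Then $\xi=A(\vec v(0))\one$ lies in $\F_K$ and is orthogonal to $\one$. By Lemma~\ref{L:source}(i), as $\sigma\to0$,
\[
U_{\sigma J}^*\Omega=\Omega+i\sigma\Phi_J+O(\sigma^2),\qtq{where}\Phi_J=\int e^{itH}\ph(J(t))\Omega\,dt.
\]
Thus
\[
\frac{\langle\one,S(\sigma J)\xi\rangle}{\langle\one,S(\sigma J)\one\rangle}=-i\sigma\langle\Phi_J,\M_-\xi\rangle+O(\sigma^2).
\]
By Proposition~\ref{P:saturate}, this ratio is the same in both theories, and so
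\begin{equation}\label{linear}
\langle\Phi_J,\M_-\xi\rangle=\langle\tilde\Phi_{\tilde J},\tilde\M_-\xi\rangle.
\end{equation}

Next, we integrate \eqref{derivative} over $(-\infty,t]$ with $u=\sigma v$ and $\Phi=\Omega$, divide by $\sigma$, and let $\sigma\to0$. This gives, for every $t$,
\[
\|\M_-\xi-e^{itH}A(\vec v(t))\Omega\|\lesssim\delta(v):=\int\|V'(v(r))\|\,dr.
\]
The commutation relations give $2\Im\langle\ph(f)\Omega,A(z)\Omega\rangle=-\int fz_0$. Taking imaginary parts in \eqref{linear}, we deduce that
\begin{equation}\label{pairing}
\biggl|\iint\bigl(J[\zeta]-\tilde J[\zeta]\bigr)v\,dx\,dt\biggr|\lesssim\|\zeta\|_{L^2}\bigl[\delta(v)+\tilde\delta(v)\bigr].
\end{equation}
By linearity, this also holds for complex $\zeta$.

We apply \eqref{pairing} to the left-moving packets $v_\nu(t,-x)$, with $F=\cos$ and $F=\sin$ and an envelope $\chi$ that is positive on $[-2R,2R+1]$. On $[-R,R]$, these packets are $O(\langle t\rangle^{-2})$ and tend weakly to zero for each $t$. Thus $\delta+\tilde\delta\to0$ by Lemma~\ref{L:wick}(i). Using Lemma~\ref{L:wave}(ii), we find that
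\begin{equation}\label{oscillate}
\iint\bigl(J[\zeta_\nu]-\tilde J[\zeta_\nu]\bigr)\chi(t+x)e^{-i\nu(t+x)}\,dx\,dt\to0\qtq{as}\nu\to\infty
\end{equation}
for any bounded family $\zeta_\nu$ in $L^2([0,1]\times[0,L])$.

For $0<s<L$, let $X(s)=\inf\{x:G(x)\geq s\}$, and define $\tilde X$ in the same way. The map $X$ pushes Lebesgue measure forward to $g\,dx$. We have $G(X(s))=s$, and $X(G(x))=x$ for almost every $x\in\Sigma$. With $\zeta_\nu(\tau,s)=e^{i\nu(\tau+2X(s))}$, \eqref{oscillate} reads
\[
\int_0^1\!\!\int_0^L\Bigl[\chi(\tau+2X(s))-\chi(\tau+2\tilde X(s))e^{2i\nu(X(s)-\tilde X(s))}\Bigr]\,ds\,d\tau\to0.
\]
Averaging over $\nu\in[0,T]$ and sending $T\to\infty$, we obtain
\[
\int_0^1\!\!\int_{\{X\neq\tilde X\}}\chi(\tau+2X(s))\,ds\,d\tau=0.
\]
The integrand is positive, so $X=\tilde X$ almost everywhere. Hence $g=\tilde g$.

Finally, let $J$ be a bounded, compactly supported source that vanishes where $g(x)<\eps$, for some $\eps>0$. Then $J=J[\zeta]=\tilde J[\zeta]$ with $\zeta(\tau,s)=(J/g)(\tau+X(s),X(s))$, and so $J\sim J$. Such sources are dense in $L^1_t(\R;L^2(\Sigma))$. Since $\langle\one,S(J)\one\rangle=\langle\Omega,U_J\Omega\rangle$, this proves \eqref{persistence}.
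\end{proof}

What remains is an inverse problem with phaseless interior data, which we solve in Section~\ref{S:interior}.

\begin{theorem}\label{T:interior} Let $P$ and $\tilde P$ be admissible and centered, with $\{g>0\}=\{\tilde g>0\}=\Sigma$ up to null sets. If \eqref{persistence} holds, then $P=\tilde P$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T}] If $\tilde P=P^h$, then \eqref{data} holds by Lemma~\ref{L:shift}. Conversely, assume \eqref{data}. By the same lemma, there are shifts $h_1,h_2$ such that $P^{h_1}$ and $\tilde P^{h_2}$ are centered and still satisfy \eqref{data}. By Proposition~\ref{P:reduction} and Theorem~\ref{T:interior}, they are equal. Thus $\tilde P=P^{h_1-h_2}$.
\end{proof}

\section{Proof of Theorem~\ref{T:interior}}\label{S:interior}

We assume the hypotheses of Theorem~\ref{T:interior} throughout this section. For real $f_1,f_2\in L^2(\Sigma)$, we define
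\[
Z_{f_1,f_2}(z)=\bigl\langle e^{i\ph(f_1)}\Omega,e^{-izH}e^{i\ph(f_2)}\Omega\bigr\rangle.
\]
Since $H\geq0$, this function is continuous for $\Im z\leq0$ and holomorphic for $\Im z<0$. We first recover its modulus on the real line. For small $f_1,f_2$ it is an outer function, which lets us recover the phase as well.

\begin{lemma}\label{L:modulus} We have $|Z_{f_1,f_2}(t)|=|\tilde Z_{f_1,f_2}(t)|$ for all $t\in\R$.
\end{lemma}

\begin{proof} By continuity and the identity $Z_{f_1,f_2}(-t)=\overline{Z_{f_2,f_1}(t)}$, we may assume that $t>0$. For $0<\tau<t$, consider the source
\[
J=\tau^{-1}1_{[t,t+\tau]}\otimes f_1-\tau^{-1}1_{[0,\tau]}\otimes f_2.
\]
By \eqref{field-bound} and the Kato--Rellich theorem, $\tau H+\ph(f)$ is self-adjoint on $D(H)$ for $f\in L^2$. The uniqueness in Lemma~\ref{L:source}(i) gives
\[
\langle\Omega,U_J\Omega\rangle=\bigl\langle\Omega,e^{-i(\tau H+\ph(f_1))}e^{-i(t-\tau)H}e^{-i(\tau H-\ph(f_2))}\Omega\bigr\rangle.
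\]
The space $D(H)$ contains the finite-particle vectors in $D(H_0)$, and so is a core for $\ph(f)$. Hence $\tau H+\ph(f)\to\ph(f)$ in the strong resolvent sense as $\tau\to0$. It follows that $\langle\Omega,U_J\Omega\rangle\to Z_{f_1,f_2}(t)$, and we conclude by \eqref{persistence}.
\end{proof}

\begin{proposition}\label{P:phase} The measures $d\rho=\Omega^2\,d\mu$ and $d\tilde\rho=\tilde\Omega^2\,d\mu$ agree on $\mathfrak S_\Sigma$. For all $Y_1,Y_2\in L^2(\mathfrak S_\Sigma,\rho)$ and all bounded Borel functions $\beta$,
\begin{equation}\label{spectral}
\langle Y_1\Omega,\beta(H)Y_2\Omega\rangle=\langle Y_1\tilde\Omega,\beta(\tilde H)Y_2\tilde\Omega\rangle.
\end{equation}
\end{proposition}

\begin{proof} Choose $\eps>0$ so that $\|e^{i\ph(f)}\Omega-\Omega\|\leq\frac14$ whenever $\|f\|_{L^2}\leq2\eps$, and likewise for $\tilde\Omega$. Suppose first that $\|f_1\|_{L^2},\|f_2\|_{L^2}\leq\eps$. Then $Z=Z_{f_1,f_2}$ and $\tilde Z=\tilde Z_{f_1,f_2}$ take values in the closed disk of radius $\frac12$ about $1$. With the principal logarithm, $\log Z-\log\tilde Z$ is bounded and holomorphic in the lower half-plane. It is purely imaginary on $\R$ by Lemma~\ref{L:modulus}. By Schwarz reflection and Liouville's theorem, it is constant.

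We evaluate this constant at $z=0$ and as $z\to-i\infty$, where $e^{-izH}$ converges strongly to the projection onto $\Omega$. In terms of
\[
\Theta(f)=\log\langle\Omega,e^{i\ph(f)}\Omega\rangle-\log\langle\tilde\Omega,e^{i\ph(f)}\tilde\Omega\rangle,
\]
the result is
\[
\log Z-\log\tilde Z\equiv\Theta(f_2-f_1)=\Theta(-f_1)+\Theta(f_2).
\]
In particular, $\Theta(f)=2^j\Theta(2^{-j}f)$ for $f\in L^2(\Sigma)$ with $\|f\|_{L^2}\leq2\eps$ and all $j\geq1$. Both theories are centered, so $\Theta(2^{-j}f)=O(4^{-j})$. Thus $\Theta(f)=0$, and $Z=\tilde Z$.

Since $\Omega\in L^4(\mu)$ and $\ph(f)$ is Gaussian, $e^{i\sigma\ph(f)}\Omega$ is an entire function of $\sigma$, and likewise for $\tilde\Omega$. Therefore $Z_{f_1,f_2}=\tilde Z_{f_1,f_2}$ for all real $f_1,f_2\in L^2(\Sigma)$. At $z=0$, this says that $\rho=\tilde\rho$ on $\mathfrak S_\Sigma$. Uniqueness of the Fourier transform gives \eqref{spectral} when $Y_i=e^{i\ph(f_i)}$. These exponentials span a dense subspace of $L^2(\mathfrak S_\Sigma,\rho)$.
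\end{proof}

We can now compare the field equations. The set $\Sigma$ need not have interior points, so we use the following standard fact: the derivative of a function in $H^1_{\mathrm{loc}}$ vanishes almost everywhere on each level set of that function. Applying this twice gives the same statement for the second derivative of a function in $H^2_{\mathrm{loc}}$.

\begin{proof}[Proof of Theorem~\ref{T:interior}] Fix $\Lambda>0$ and a bounded, real, $\mathfrak S_\Sigma$-measurable $Y$. Using Lemma~\ref{L:wick}(i) and \eqref{low-energy}, we define $y_0,y_1,y_2\in L^2(\R)$ by
\begin{gather*}
\int y_0f=\langle\Pi_\Lambda Y\Omega,\ph(f)\Omega\rangle,\qquad\int y_1f=\langle H^2\Pi_\Lambda Y\Omega,\ph(f)\Omega\rangle,\\
\int y_2f=\langle\Pi_\Lambda Y\Omega,V'(f)\Omega\rangle.
\end{gather*}
Lemma~\ref{L:field} gives $-y_0''+m^2y_0=y_1-y_2$, and in particular $y_0\in H^2_x$. The same holds with tildes. By \eqref{spectral} with $Y_2=\ph(f)$ and $f\in L^2(\Sigma)$, we have $y_0=\tilde y_0$ and $y_1=\tilde y_1$ almost everywhere on $\Sigma$. Hence $y_0''=\tilde y_0''$, and so $y_2=\tilde y_2$, almost everywhere on $\Sigma$. Integrating over $\Sigma$ and sending $\Lambda\to\infty$, we obtain
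\[
\int Y\,V'(1_\Sigma)\,d\rho=\int Y\,\tilde V'(1_\Sigma)\,d\tilde\rho.
\]

For $j\geq2$, the coefficients $p_j,\tilde p_j$ are bounded and vanish outside $\Sigma$. By Lemma~\ref{L:wick}(ii), $V'(f)$ and $\tilde V'(f)$ are thus $\mathfrak S_\Sigma$-measurable for every bounded $f$. As $\rho=\tilde\rho$ on $\mathfrak S_\Sigma$ and $Y$ is arbitrary, $V'(1_\Sigma)=\tilde V'(1_\Sigma)$ holds $\rho$-almost everywhere. Since $\Omega>0$, it holds $\mu$-almost everywhere. Orthogonality of Wick powers and the injectivity in Lemma~\ref{L:wick}(i) now give $p_j=\tilde p_j$ for all $j\geq2$.

It follows that $V'(f)-\tilde V'(f)=\int(p_1-\tilde p_1)f$ for $f\in C_c^\infty(\R)$. Both theories are centered, so Lemma~\ref{L:field} gives
\[
\int V'(f)\,d\rho=0\qtq{and}\int\tilde V'(f)\,d\rho=\int\tilde V'(f)\,d\tilde\rho=0.
\]
Therefore $p_1=\tilde p_1$.
\end{proof}

\section{Special cases and particle production}\label{S:special}

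For the two most commonly studied classes of interactions, the shift in Theorem~\ref{T} can be removed.

\begin{theorem}[Glimm--Jaffe and even interactions]\label{T:GJ} Let $P$ and $\tilde P$ be admissible and satisfy \eqref{data} for some $K$.
\begin{itemize}
\item[(i)] If $P=g(x)Q(\lambda)$ and $\tilde P=\tilde g(x)\tilde Q(\lambda)$ with $Q,\tilde Q$ monic, then $g=\tilde g$ and $Q=\tilde Q$.
\item[(ii)] If $P$ and $\tilde P$ are even in $\lambda$, then $P=\tilde P$.
\end{itemize}
\end{theorem}

\begin{proof} By Theorem~\ref{T}, $\tilde P=P^h$ for some shift $h$. Comparing coefficients in \eqref{shift}, we find
\[
\tilde g=g,\qquad\tilde p_{n-1}=p_{n-1}+ngh,\qquad\tilde p_1=\partial_\lambda P(x,h)+\omega^2h.
\]
In case (i), the second identity shows that $h$ equals a constant $c$ almost everywhere on $\Sigma=\{g>0\}$. Thus $\omega^2h=m^2c$ almost everywhere on $\Sigma$. By the third identity, $\omega^2h=0$ outside $\Sigma$. Consequently,
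\[
h(x)=c\int_\Sigma\tfrac m2e^{-m|x-y|}\,dy.
\]
The integral is strictly less than $1$ because $\Sigma$ is bounded. As $h=c$ on a set of positive measure, we get $c=0$ and so $h=0$.

In case (ii), the second identity gives $h=0$ on $\Sigma$. The third then reduces to $\omega^2h=0$ on $\R$, so again $h=0$.
\end{proof}

Our last result needs only Proposition~\ref{P:born}. It shows that no choice of coupling, however strong, makes the scattering purely elastic.

\begin{theorem}[Particle production]\label{T:production} For every admissible $P$ and every $K\geq0$, there are vectors $\Psi_1,\Psi_2\in\F_K$, with definite and different particle numbers, such that $\langle\Psi_1,S_P\Psi_2\rangle\neq0$.
\end{theorem}

\begin{proof} Suppose not. Then $\Gamma_KS_P\Gamma_K$ commutes with $e^{i\alpha N}$ for all $\alpha\in\R$, where $N$ is the number operator. Let $F_M=c_MD_M$ be the profiles of Lemma~\ref{L:profile} with $d=n$, and put
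\[
F_{M,\alpha}(y)=c_M\sum_{0<|l|\leq M}e^{i\alpha\sgn l}e^{-ily}.
\]
Let $v$ and $v^\alpha$ be the packets \eqref{probe} built from $F_M$ and $F_{M,\alpha}$ with the same $\chi$ and the same large $\nu$. The positive-frequency part of $v^\alpha$ is $e^{i\alpha}$ times that of $v$, so $e^{i\alpha N}W_0(v)\one=W_0(v^\alpha)\one$. Thus $S_P$ has the same expectation in these two coherent states. On the other hand,
\[
[F_{M,\alpha}^j]=c_M^j\sum_{l_1+\dots+l_j=0}\cos\bigl(\alpha(\sgn l_1+\dots+\sgn l_j)\bigr).
\]
This is at most $[F_M^j]$ in absolute value, and so tends to zero for $1\leq j<n$.

Now take $\alpha=\pi/(n-2)$ and $j=n$. Each term with $l_1,\dots,l_{n-1}\in[1,M/n]$ equals $-1$, so
\[
[F_{M,\alpha}^n]\leq1-2\lfloor M/n\rfloor^{n-1}(2M)^{1-n}.
\]
Along a subsequence, $[F_{M,\alpha}^n]$ therefore converges to some $\gamma<1$. Proposition~\ref{P:born} yields
\[
\exp\Bigl(-i\gamma\int g\int\chi^n\Bigr)=\exp\Bigl(-i\int g\int\chi^n\Bigr)
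\]
for every envelope $\chi$. This fails for small nonzero $\chi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and A. Sarychev, \emph{Navier--Stokes equations: controllability by means of low modes forcing.} J. Math. Fluid Mech. \textbf{7} (2005), 108--152.

\bibitem{Borchers} H.-J. Borchers, \emph{\"Uber die Mannigfaltigkeit der interpolierenden Felder zu einer kausalen S-Matrix.} Nuovo Cimento \textbf{15} (1960), 784--794.

\bibitem{BF} D. Buchholz and K. Fredenhagen, \emph{A note on the inverse scattering problem in quantum field theory.} Comm. Math. Phys. \textbf{56} (1977), 91--99.

\bibitem{CG} R. Carles and I. Gallagher, \emph{Analyticity of the scattering operator for semilinear dispersive equations.} Comm. Math. Phys. \textbf{286} (2009), 1181--1209.

\bibitem{CLNOSS} G. Covi, M. Lassas, M. Nursultanov, L. Oksanen, M. Salo, and J. C. Schotland, \emph{Inverse scattering for single photons in quantum optics.} Preprint, arXiv:2609.03726.

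\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Spectral and scattering theory of spatially cut-off $P(\ph)_2$ Hamiltonians.} Comm. Math. Phys. \textbf{213} (2000), 39--125.

\bibitem{EEF} J.-P. Eckmann, H. Epstein, and J. Fr\"ohlich, \emph{Asymptotic perturbation expansion for the S-matrix and the definition of time ordered functions in relativistic quantum field models.} Ann. Inst. H. Poincar\'e Sect. A \textbf{25} (1976), 1--34.

\bibitem{EW} V. Enss and R. Weder, \emph{The geometrical approach to multidimensional inverse scattering.} J. Math. Phys. \textbf{36} (1995), 3902--3921.

\bibitem{GP} C. G\'erard and A. Panati, \emph{Spectral and scattering theory for space-cutoff $P(\ph)_2$ models with variable metric.} Ann. Henri Poincar\'e \textbf{9} (2008), 1575--1629.

\bibitem{GJ} J. Glimm and A. Jaffe, \emph{The $\lambda(\ph^4)_2$ quantum field theory without cutoffs. II. The field operators and the approximate vacuum.} Ann. of Math. \textbf{91} (1970), 362--401.

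\bibitem{Gross} L. Gross, \emph{Existence and uniqueness of physical ground states.} J. Funct. Anal. \textbf{10} (1972), 52--109.

\bibitem{Hepp} K. Hepp, \emph{The classical limit for quantum mechanical correlation functions.} Comm. Math. Phys. \textbf{35} (1974), 265--277.

\bibitem{HK} R. H\o egh-Krohn, \emph{On the spectrum of the space cut-off $\wick{P(\ph)}$ Hamiltonian in two space-time dimensions.} Comm. Math. Phys. \textbf{21} (1971), 256--260.

\bibitem{KMV} R. Killip, J. Murphy, and M. Visan, \emph{The scattering map determines the nonlinearity.} Proc. Amer. Math. Soc. \textbf{151} (2023), 2543--2557.

\bibitem{KLU} Y. Kurylev, M. Lassas, and G. Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations.} Invent. Math. \textbf{212} (2018), 781--857.

\bibitem{LNOS} M. Lassas, M. Nursultanov, L. Oksanen, and J. C. Schotland, \emph{Quantum field theory and inverse problems: imaging with entangled photons.} Preprint, arXiv:2506.03653.

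\bibitem{Lechner} G. Lechner, \emph{Construction of quantum field theories with factorizing S-matrices.} Comm. Math. Phys. \textbf{277} (2008), 821--860.

\bibitem{MS} C. S. Morawetz and W. A. Strauss, \emph{On a nonlinear scattering operator.} Comm. Pure Appl. Math. \textbf{26} (1973), 47--54.

\bibitem{OS} K. Osterwalder and R. S\'en\'eor, \emph{The scattering matrix is non-trivial for weakly coupled $P(\ph)_2$ models.} Helv. Phys. Acta \textbf{49} (1976), 525--535.

\bibitem{SBS} A. S\'a Barreto and P. Stefanov, \emph{Recovery of a general nonlinearity in the semilinear wave equation.} arXiv:2107.08513.

\bibitem{SS} H. Sasaki and A. Suzuki, \emph{An inverse scattering problem for the Klein--Gordon equation with a classical source in quantum field theory.} arXiv:1101.0310.

\bibitem{Schroer} B. Schroer, \emph{Uniqueness of inverse scattering problem in local quantum physics.} arXiv:hep-th/0106066.

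\bibitem{Simon} B. Simon, \emph{The $P(\phi)_2$ Euclidean (quantum) field theory.} Princeton University Press, 1974.

\bibitem{SHK} B. Simon and R. H\o egh-Krohn, \emph{Hypercontractive semigroups and two dimensional self-coupled Bose fields.} J. Funct. Anal. \textbf{9} (1972), 121--180.

\end{thebibliography}

\end{document}
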